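\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\title{\bf\Large Graphs of large maximum degree $\Delta$ and chromatic number at least $\Delta-\sqrt{\Delta}+2$ are chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasanvand (2022) conjectured that the list chromatic number of a graph equals its chromatic number whenever the latter is a large enough fraction of the maximum degree, and proposed to repair the List Square Coloring Conjecture by a condition of this kind. We determine the correct condition. For large $\Delta$ and $k\ge \Delta+2-\sqrt{\Delta+1}$, we prove that a graph of maximum degree $\Delta$ is $k$-choosable if and only if each of its closed neighborhoods is $k$-colorable. This extends a theorem of Molloy and Reed (2014) to list coloring. In particular, $\chi\ge\Delta-\sqrt{\Delta}+2$ implies $\chi_\ell=\chi$, and we show that $\chi\ge \Delta-\sqrt\Delta$ does not.

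We also describe what happens beyond this threshold. Among $k$-chromatic graphs of maximum degree at most $k+d$, the largest value of $\chi_\ell-\chi$ is $\Theta(d^2/k)$ for $4\sqrt k\le d\le k/\ln^{100}k$. Finally, the threshold for squares of bipartite graphs is also $\Delta-\Theta(\sqrt\Delta)$. Thus Hasanvand's linear conditions are not sufficient.
\\[2mm]
{\small {\it Keywords}: List coloring; chromatic-choosable; maximum degree; Brooks' Theorem; square graph.}
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, put $N[v]=N(v)\cup\{v\}$, and write $\Delta(G)$ and $\chi(G)$ for the maximum degree and the chromatic number of $G$. Given a list $L(v)$ of colors for each vertex, an {\bf $L$-coloring} is a proper coloring in which each $v$ has a color from $L(v)$. A graph is {\bf $k$-choosable} if it has an $L$-coloring whenever all lists have size $k$, and the least such $k$ is the {\bf list chromatic number} $\chi_\ell(G)$. It is {\bf $m$-strongly $k$-choosable} if this holds whenever, in addition, the lists use at most $k+m$ colors in total. When $\chi_\ell(G)=\chi(G)$, the graph is {\bf chromatic-choosable}. The {\bf square} $G^2$ is obtained by joining all pairs of vertices at distance two. We define the {\bf neighborhood chromatic number} by
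$$\chi_N(G)=\max_{v\in V(G)}\chi(G[N[v]]),$$
so that $\chi_N(G)\le\chi(G)\le\chi_\ell(G)\le \Delta(G)+1$.

Kostochka and Woodall (2001)~\cite{KW} conjectured that all squares are chromatic-choosable. This List Square Coloring Conjecture was refuted by Kim and Park (2015)~\cite{KP}, and Hasanvand (2022)~\cite{H} found cubic bipartite planar counterexamples. He suggested that the missing hypothesis is a lower bound on the chromatic number in terms of the maximum degree.

\begin{conj}[{\cite[Conjecture 1.4]{H}}]\label{conj:square}
There is a positive integer $c$ such that $G^2$ is chromatic-choosable for every bipartite graph $G$ with $\chi(G^2)\ge\frac12\Delta(G^2)+c$.
\end{conj}

With $c=1$ this would imply the List Total Coloring Conjecture, which was recently disproved by Noel (2026)~\cite{Noel}; see also~\cite{CGMN}. Hasanvand expected a similar principle to hold for all graphs, and he asked for the extremal function.

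\begin{conj}[{\cite[Conjecture 4.5]{H}}]\label{conj:general}
For every integer $c_0\ge0$ there are $\varepsilon\in[1/2,1)$ and $c$ such that $\chi(G)\ge\varepsilon\Delta(G)+c$ implies $\chi_\ell(G)\le\chi(G)+c_0$.
\end{conj}

\begin{prob}[{\cite[Problem 6.1, the case $b=k$]{H}}]\label{prob:f}
Determine the largest integer $f(k)$ such that all $k$-colorable graphs of maximum degree at most $f(k)$ are $k$-choosable.
\end{prob}

The corresponding question for the order of a graph is Ohba's conjecture, proved by Noel, Reed, and Wu (2015)~\cite{NRW}: all $k$-colorable graphs on at most $2k+1$ vertices are $k$-choosable. Much less was known about the maximum degree. The list version of Brooks' Theorem, due to Vizing (1976)~\cite{Vizing} and Erd\H os, Rubin, and Taylor (1980)~\cite{ERT}, gives $f(k)\ge k$. Choi, Kierstead, and Rabern (2023)~\cite{CKR} proved the list version of the Borodin--Kostochka Conjecture for $\Delta\ge10^{20}$, which gives $f(k)\ge k+1$ for large $k$. We know of no better lower bound. The examples in~\cite{H} give $f(k)\le 2k-\Omega(\log k)$.

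For ordinary coloring, following work of Reed (1999)~\cite{Reed99} and Farzad, Molloy, and Reed (2005)~\cite{FMR}, Molloy and Reed (2014)~\cite{MR} proved that $k$-colorability is decided by the closed neighborhoods when $\Delta$ is large and $k\ge\Delta-\sqrt\Delta+O(1)$. Our main result says that the same neighborhoods decide $k$-choosability.

\begin{thm}\label{thm:main}
Let $\Delta$ be sufficiently large and let $k\ge\Delta+2-\sqrt{\Delta+1}$ be an integer. A graph $G$ with $\Delta(G)\le\Delta$ is $k$-choosable if and only if $\chi_N(G)\le k$. In particular, if $\chi(G)\ge\Delta+2-\sqrt{\Delta+1}$, then $G$ is chromatic-choosable.
\end{thm}

The range of $k$ in the first assertion is best possible; see the end of Section~\ref{sec:examples}. Together with Theorem~\ref{thm:chain}, this solves Problem~\ref{prob:f} up to an error of one, and exactly for half of all large $k$.

\begin{cor}\label{cor:f}
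Let $k$ be sufficiently large and let $a=\lfloor\sqrt{k-1}\rfloor$. Then $k+a-2\le f(k)\le k+a-1$. If $k>a(a+1)$, then $f(k)=k+a-1$.
\end{cor}

Past the threshold, the gap between the two parameters grows quadratically.

\begin{thm}\label{thm:gap}
Let $h$ be a sufficiently large integer and let $d$ be an integer with $0\le d\le h/\ln^{100}h$. If $\chi_N(G)\le h$ and $\Delta(G)\le h+d$, then $\chi_\ell(G)\le h+3d^2/h$.
\end{thm}

Theorem~\ref{thm:lowergap} shows that the order $d^2/h$ is attained by $h$-chromatic graphs once $d\ge4\sqrt h$. Hence Conjecture~\ref{conj:general} fails for every $c_0$. Theorem~\ref{thm:squares} shows that Conjecture~\ref{conj:square} fails for every $c$.

The proof of Molloy and Reed identifies nonadjacent vertices that are to receive the same color. This is not available for list coloring, since such vertices may have no color in common. We instead construct a palette of exactly $k$ colors for each dense part of the graph. An independent set then chooses one label from the palette, and each of its members translates that label into its own list, in the spirit of correspondence coloring~\cite{DP}.

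We do not use the theorem of~\cite{MR}, but we borrow two ideas from its proof: vertices with many neighbors in a clique are given distinct colors, and cliques of small external degree are treated last. The dense decomposition is due to Reed~\cite{Reed98}. The cliques are completed by palette sparsification, a method of Assadi, Chen, and Khanna~\cite{ACK}.

\section{Counterexamples to Conjectures~\ref{conj:square} and~\ref{conj:general}}\label{sec:examples}

If a clique of order $k-1$ is complete to an independent set and only $k$ colors are allowed, then the independent set is monochromatic. Emden-Weinert, Hougardy, and Kreuter~\cite{EHK} used this fact to reduce degrees in a hardness proof. We apply it to the complete $k$-partite graph $H$ with parts of size three, a standard graph that is not chromatic-choosable~\cite{Kierstead}. The vertices in each part of $H$ have {\bf indices} $1,2,3$.

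For $k\ge 2$, give each vertex $z$ of index $r$ the list $L_0(z)=\{1,\ldots,k+1\}\setminus\{r\}$. In an $L_0$-coloring, at most $k-2$ parts could be monochromatic, so at least $k+2$ colors would be needed. Thus $H$ has no $L_0$-coloring.

Our first construction gives the upper bound in Corollary~\ref{cor:f}. It also refutes Conjectures 4.3 and 4.4 of~\cite{H}, which concern strong choosability.

\begin{thm}\label{thm:chain}
For every $k\ge2$, there is a graph $G$ with $\chi(G)=k$ and $\Delta(G)\le k-1+\lceil\sqrt k\rceil$ which is not $1$-strongly $k$-choosable.
\end{thm}

\begin{proof}
Put $t=\lceil\sqrt k\rceil$. For each $z\in V(H)$ take disjoint cliques $Q_1,\ldots,Q_{3k}$ of order $k-1$ and independent sets $C_1,\ldots,C_{3k}$ of order $t$, with $Q_i$ complete to $C_i$. We allow each vertex of $C_i$ to receive $t$ more edges. Join every vertex of $Q_{i+1}$ to one vertex of $C_i$ within this allowance. Since $t^2\ge k$, each $C_i$ can still receive an edge. For every $zz'\in E(H)$, use the remaining allowance to add an edge from one of the sets $C_i$ of $z$ to one of those of $z'$. All degrees are at most $k-1+t$, and a $k$-coloring of $H$ gives one of $G$.

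Give the list $L_0(z)$ to all vertices belonging to $z$. In a coloring from these lists, $C_1$ has a single color $\alpha$. Then $Q_2$ uses all of $L_0(z)\setminus\{\alpha\}$, so $C_2$ has color $\alpha$, and so on. This would give an $L_0$-coloring of $H$.
\end{proof}

At the cost of a constant factor in the square-root term, the example can be made a square.

\begin{thm}\label{thm:squares}
For every sufficiently large $k$, there is a bipartite graph $G$ such that $\chi(G^2)=k$, $\Delta(G^2)\le k+4\sqrt k$, and $G^2$ is not $1$-strongly $k$-choosable.
\end{thm}

\begin{proof}
Put $t=\lceil\sqrt{3k}\rceil$. For each $z\in V(H)$ take a clique $Q_z$ of order $k-1$ complete to an independent set $C_z$ of order $t$. For each $zz'\in E(H)$ add one edge between $C_z$ and $C_{z'}$, with at most $t$ such edges at any vertex. As above, the resulting graph $F$ is $k$-chromatic and not $1$-strongly $k$-choosable.

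One side of $G$ is $V(F)$, and the other consists of the following new vertices. For each $z$, take a vertex $y_z$ with neighborhood $Q_z$. Split $Q_z$ as evenly as possible into $Q'_z$ and $Q''_z$, and for each $v\in C_z$ take two vertices with neighborhoods $Q'_z\cup\{v\}$ and $Q''_z\cup\{v\}$. For each edge of $F$ between two sets $C_z$, take a vertex adjacent to its ends.

Then $G^2[V(F)]=F$. The vertices of $F$ and the vertices $y_z$ have degree at most $k+2t+1\le k+4\sqrt k$ in $G^2$. All others have degree at most $k/2+O(t)<k$. A $k$-coloring of $F$ extends to $G^2$: give $y_z$ the color of $C_z$, and color the other vertices greedily.
\end{proof}

Attaching several independent sets to each clique produces a large gap.

\begin{thm}\label{thm:lowergap}
For all integers $k,d$ with $0<4\sqrt k\le d\le k$, there is a graph $G$ with $\chi(G)=k$, $\Delta(G)\le k+d$, and $\chi_\ell(G)\ge k+d^2/(384k)$.
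\end{thm}

\begin{proof}
Put $q=\lfloor d^2/(16k)\rfloor$, $t=\lceil 7k/d\rceil$, and $s=\lfloor q/24\rfloor$. Then $qt\le d/2$ and $t\lfloor d/2\rfloor\ge3k$. For each $z\in V(H)$ take a complete $k$-partite graph $R_z$ with $q$ parts $C_{z,1},\ldots,C_{z,q}$ of size $t$ and $k-q$ parts of size one. For each $zz'\in E(H)$ and each $i$, add an edge between $C_{z,i}$ and $C_{z',i}$, with at most $d/2$ such edges at any vertex. Then $\Delta(G)\le k+d$. If $z$ is in the $a$-th part of $H$, color $C_{z,i}$ with $a+i$ modulo $k$. This extends to a $k$-coloring, so $\chi(G)=k$.

Take disjoint color sets $A_1,A_2,A_3$ of size $\lceil(k+s)/2\rceil$. If $z$ has index $r$, give all vertices of $R_z$ the same list of $k+s$ colors from the two sets other than $A_r$. In a coloring from these lists, at most $s$ parts of each $R_z$ are not monochromatic. Hence, for some $i$, at most $3ks/q\le k/8$ of the sets $C_{z,i}$ are not monochromatic. For at least $7k/8$ parts of $H$, all three sets $C_{z,i}$ are therefore monochromatic. These three sets use at least two colors, and different parts use disjoint sets of colors. This requires $7k/4>3\lceil(k+s)/2\rceil$ colors, a contradiction. Thus $\chi_\ell(G)\ge k+s+1\ge k+d^2/(384k)$.
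\end{proof}

\section{The structure of a minimal non-choosable graph}\label{sec:structure}

We prove Theorems~\ref{thm:main} and~\ref{thm:gap} together. Let $h$ be large, and define $\kappa$ and $s$ in one of two ways.

\smallskip
{\bf Case A}: $\kappa$ is the largest integer with $\kappa(\kappa+1)<h$, and $s=0$.

{\bf Case B}: $\kappa=d+1$ for an integer $d$ with $\sqrt h/2\le d\le h/\ln^{100}h$, and $s=\lfloor3d^2/h\rfloor$.
\smallskip

\noindent Put $\Delta=h+\kappa-1$ and $k=h+s$, so that $k\le\Delta\le k+\kappa-1$.

\begin{thm}\label{thm:both}
In both cases, every graph $G$ with $\Delta(G)\le\Delta$ and $\chi_N(G)\le h$ is $k$-choosable.
\end{thm}

For $k\le\Delta$, the hypothesis on $k$ in Theorem~\ref{thm:main} is equivalent to $(\Delta-k+1)(\Delta-k+2)<k$; for $k>\Delta$ greedy coloring suffices. So Case A gives Theorem~\ref{thm:main} and the lower bounds in Corollary~\ref{cor:f}. It also gives Theorem~\ref{thm:gap} for $d<\sqrt h/2$, and Case B gives the rest.

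From now on, $G$ is a counterexample to Theorem~\ref{thm:both} of minimum order, and $L$ is an assignment of lists of size $k$ with no $L$-coloring. Every proper induced subgraph is $L$-colorable, so all degrees are at least $k$. Asymptotic notation refers to $k\to\infty$ and is uniform in $\kappa$, $G$, and $L$. We use the parameters
$$\lambda=\ln^{10}k,\qquad \zeta=\lambda\kappa,\qquad D=\lambda^2\kappa,\qquad J=3\lambda^3,\qquad\theta=k/\lambda,\qquad p=\lambda/k.$$
Note that $\sqrt k/3\le\kappa=O(k/\lambda^{10})$.

In a partial $L$-coloring, a color of $L(v)$ is {\bf available} at $v$ if no neighbor has it. The {\bf saving} of $v$ is the number of its colored neighbors minus the number of colors of $L(v)$ that they use. It does not decrease when more vertices are colored. If $v$ has saving $a$ and has $u$ uncolored neighbors, then
\begin{equation}\label{eq:available}
v\text{ has at least }a+u-\kappa+1\text{ available colors.}
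\end{equation}

\subsection{Dense sets}

We begin with a form of the decomposition in~\cite{Reed98}.

\begin{lem}\label{lem:dense}
There are disjoint subsets of $V(G)$, called {\bf dense sets}, with the following properties. Each dense set $X$ has $k+O(\zeta)$ vertices and $O(\zeta k)$ nonadjacent pairs. Every vertex of $X$ has at least $3k/4-O(\zeta)$ neighbors in $X$, and every other vertex has at most $3k/4+O(\zeta)$. If $v$ lies in no dense set, then $N(v)$ contains at least $(\zeta-\kappa)\Delta$ nonadjacent pairs.
\end{lem}

\begin{proof}
Call $v$ dense if $N(v)$ spans at least $\binom\Delta2-\zeta\Delta$ edges. In that case $N(v)$ has at most $\zeta\Delta$ nonadjacent pairs, and at most $3\zeta\Delta$ edges leave it. Therefore the set
$$X(v)=\{u:|N(u)\cap N(v)|\ge3\Delta/4\}$$
differs from $N(v)$ in $O(\zeta)$ vertices, and it has the properties required of $X$.

Let $v,v'$ be dense and put $a=|N(v)\cap N(v')|$. A pair with one vertex in $N(v)\cap N(v')$ and one in $N(v')\setminus N(v)$ is either a nonadjacent pair of $N(v')$ or an edge leaving $N(v)$. So $a(|N(v')|-a)\le4\zeta\Delta$, and either $a=O(\zeta)$ or $a\ge k-O(\zeta)$.

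Choose a maximal family of dense vertices any two of which have at most $\Delta/2$ common neighbors, and take their sets $X(v)$. These are disjoint, because a vertex in two of them would have degree at least $3\Delta/2-O(\zeta)$. By maximality, they contain all dense vertices. The neighborhood of any other vertex has at least $\binom k2-\binom\Delta2+\zeta\Delta\ge(\zeta-\kappa)\Delta$ nonadjacent pairs.
\end{proof}

The next lemma is the only place where the bound on $\chi_N(G)$ is used.

\begin{lem}\label{lem:clique}
Every dense set $X$ contains a clique $K_0$ with $|X\setminus K_0|\le400\kappa$, and $G[X]$ is $h$-colorable.
\end{lem}

\begin{proof}
Suppose that $X$ contains $t=200\kappa$ disjoint nonadjacent pairs. Take an $L$-coloring of $G-X$, and treat these pairs $u,u'$ in turn. Each of $u,u'$ has at least $0.74k$ available colors. If they share one, give it to both. This increases the saving of their common neighbors, of which at least $0.48k$ lie in $X$. Otherwise, they have at least $1.48k$ available colors between them, and one of these lies in the lists of at most $|X|/1.48\le0.68k$ vertices of $X$. Give it to the vertex of the pair at which it is available. In either case the saving of at least $0.06k$ vertices of $X$ increases.

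By averaging over the $t$ pairs, there is now a set $A\subseteq X$ of at least $0.04k$ uncolored vertices with saving at least $\kappa$. As $X$ has $O(\zeta k)$ nonadjacent pairs, only $O(\zeta)$ uncolored vertices of $X\setminus A$ have fewer than $\kappa$ neighbors in $A$. Color these first, while they still have at least $0.7k$ uncolored neighbors. Then color the rest of $X\setminus A$, and finally $A$. By~\eqref{eq:available} this gives an $L$-coloring of $G$, a contradiction. So deleting a maximal family of disjoint nonadjacent pairs leaves the required clique $K_0$.

Put $S=X\setminus K_0$. For $S'\subseteq S$, let $T(S')$ be the set of vertices of $K_0$ having a non-neighbor in $S'$. Choose $S'$ to maximize $|S'|-|T(S')|$, and put $T=T(S')$. Then $|T|\le|S'|$. By maximality and Hall's Theorem, the vertices of $S\setminus S'$ can be assigned distinct non-neighbors in $K_0\setminus T$. Each vertex of the nonempty set $K_0\setminus T$ is adjacent to all other vertices of $K_0\cup S'$. Hence $G[K_0\cup S']$ has an $h$-coloring, and in it the color of each vertex of $K_0\setminus T$ is used only once. Give each vertex of $S\setminus S'$ the color of its assigned non-neighbor.
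\end{proof}

\subsection{Cores and classes}

Put $\sigma_1=\lambda D$, $\sigma_2=\kappa/3$, and $\sigma_3=1$. The threshold in Theorem~\ref{thm:main} comes from part (c) of the following lemma.

\begin{lem}\label{lem:partition}
Every dense set $X$ can be partitioned into a clique $K$, called its {\bf core}, a set $Z$ of {\bf spare vertices}, and a family $\mathcal C$ of independent sets, called its {\bf classes}, each designated {\bf large} or {\bf small}. This can be done so that the following hold for some color set $P_0$ and some {\bf type} $\tau\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] We have $|K|+|\mathcal C|\le k$, $|K|\ge k-D$, and $k-D\le|P_0|<k$. Every vertex of $K\cup Z$ has at most $D$ neighbors outside $K$.
\item[(b)] We have $|L(y)\setminus P_0|\le2D$ for $y\in K$, and $|L(y)\setminus P_0|>2D$ for $y\in Z$. Every color of $P_0$ lies in the lists of at least $0.98k$ vertices of $K$.
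\item[(c)] Every small class sends at most $0.6k$ edges to $V(G)\setminus K$. Every large class $C$ satisfies $b(C)\le k-\sigma_\tau$. Here $b(C)$ is the number of other large classes of $X$, plus the number of edges from $C$ to these classes or to $V(G)\setminus X$.
\item[(d)] If $\tau=2$, then $|K|\ge k-5J$ and each vertex of $K$ has at most $J$ neighbors outside $X$. If $\tau=3$, then no vertex of $K$ has a neighbor outside $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $X$ into $h$ independent parts, possibly empty, so that the sum of the squares of their sizes is minimum. Call a vertex a singleton if it forms a part by itself, and let $K_1$ be a largest clique of singletons. Every part of size at least two meets $X\setminus K_0$ and has at most one vertex in $K_0$. Hence $|X\setminus K_1|=O(\kappa)$, and each vertex of $K_1$ has $O(\zeta)$ neighbors outside $K_1$.

An $L$-coloring of $G-K_1$ exists and does not extend to $K_1$. By Hall's Theorem, there is a set $U\subseteq K_1$ such that the set $P_1$ of colors available somewhere in $U$ satisfies $|P_1|<|U|\le k$. Every $y\in U$ has $k-O(\zeta)$ colors of $P_1$ in its list. Thus $|U|\ge k-O(\zeta)$ and $|P_1\setminus L(y)|=O(\zeta)$ for $y\in U$. Let $P_0$ consist of the colors of $P_1$ that are missing from the lists of at most $k/100$ vertices of $U$. Double counting gives $|P_1\setminus P_0|=O(\zeta)$. Define
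$$Z=\{y\in K_1:|L(y)\setminus P_0|>2D\},\qquad K=K_1\setminus Z.$$
Since $\zeta=o(D)$, we have $U\subseteq K$. For now, let the classes be the nonempty parts outside $K_1$, and call those of size at least four large. Then (a) and (b) hold, and in fact
\begin{equation}\label{eq:count}
|K|+|Z|+|\mathcal C|\le h.
\end{equation}

By the choice of the partition, a vertex in a part of size $a$ has a neighbor in every part of size at most $a-2$. So a vertex in a part of size three is complete to $K$ and has $O(\zeta)$ other neighbors. Any vertex of $X$ has at most $0.26k$ neighbors outside $K$. This proves (c) for small classes. If there is no large class, we take $\tau=1$ and are done.

Suppose that there is a large class. Then no part is empty. Moreover, every singleton has a neighbor in each other part of size at most two. Otherwise we could add it to that part, increasing the sum of squares by at most $4$, and split two vertices off a large class, decreasing the sum by at least $8$. In particular, $K_1$ contains all singletons.

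Let $C_1,\ldots,C_q$ be the parts of size at least three. For a singleton $y$, let $e(y)$ be its number of neighbors outside $X$, and let $g(y)$ be the number of parts of size two to which it is complete. Since $y$ is complete to each $C_i$ and has degree at most $h-1+\kappa$,
\begin{equation}\label{eq:degree}
\sum_{i=1}^q(|C_i|-1)+g(y)+e(y)\le\kappa.
\end{equation}
A vertex of a large class has neighbors in all $h-q$ parts of size at most two. So it has at most $\kappa+q-1$ neighbors outside these parts.

{\bf Case B}. By~\eqref{eq:degree}, $\kappa+q-1\le3\kappa/2$. Split every large class into as few pieces of size at most $a=\lfloor k/(2\kappa)\rfloor$ as possible, and designate all pieces large. The number of classes grows by an integer which is at most $\kappa/a=(2+o(1))\kappa^2/k\le 3d^2/h$, and hence at most $s$. So (a) still holds by~\eqref{eq:count}. Every piece has $b(C)\le3k/4+D\le k-\sigma_1$, and we take $\tau=1$.

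{\bf Case A}. Here $k=h>\kappa(\kappa+1)$. For a large class $C$, put $j=j(C)=\kappa+1-|C|$. By~\eqref{eq:degree}, $0\le 2(q-1)\le j$. Therefore
\begin{equation}\label{eq:b}
b(C)\le(\kappa+1-j)\Big(\kappa+\frac j2\Big)+\frac j2\le k-1-\frac{j(\kappa-1)}2 .
\end{equation}
If $j(C)\ge J$ for all large classes, we can take $\tau=1$.

Otherwise, fix a large class $C$ with $j=j(C)<J$. By~\eqref{eq:degree}, all other large classes $C'$ have size at most $J+1$, so $b(C')=o(k)$. If $Z\ne\emptyset$, split $C$ as evenly as possible into two large classes. Then (a) still holds by~\eqref{eq:count}, both halves have $b\le0.6k$, and we again take $\tau=1$.

If $Z=\emptyset$, take $\tau=3$ when $j=0$ and $\tau=2$ when $j\ge1$. Then (c) follows from~\eqref{eq:b}. By~\eqref{eq:degree}, $e(y)\le j$ and $g(y)\le j$ for all $y\in K=K_1$. Each part of size two is complete to at least $0.48k$ vertices of $K$, so there are at most $3j$ such parts. Thus $|K|\ge k-3j-q\ge k-5J$, which proves (d).
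\end{proof}

\section{Solution to Problem~\ref{prob:f}: the coloring procedure}\label{sec:coloring}

\subsection{Two selection lemmas}

Call an event {\bf unlikely} if its probability is $k^{-\omega(1)}$. Besides the usual lower tail bound for binomial variables, we use three standard facts; see~\cite{AS,MRbook}.
\begin{enumerate}
\item[(P1)] (Chernoff's inequality.) A sum of independent variables with values in $[0,M]$ is unlikely to exceed twice its mean by more than $M\ln^2k$.
\item[(P2)] (Talagrand's inequality.) Let $Y\in\{0,\ldots,2k\}$ be determined by independent trials. Suppose that changing one trial changes $Y$ by at most $2$, and that whenever $Y\ge a$, the outcomes of at most $4a$ trials certify this. Then $|Y-\mathbb EY|>\sqrt k\ln k$ is unlikely.
\item[(P3)] (Local Lemma.) Consider finitely many unlikely events. If each is determined by $k^{O(1)}$ members of a family of independent trials, and each trial is used by $k^{O(1)}$ events, then some outcome avoids all the events.
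\end{enumerate}

The first lemma performs a greedy coloring while keeping many weighted sums small. Its proof combines the switching argument of Lov\'asz~\cite{Lovasz} with the multiple color trials of Schneider and Wattenhofer~\cite{SW}.

\begin{lem}\label{lem:select}
Consider finitely many {\bf items}, each with its own set of at most $k$ {\bf options}. Some pairs of options of different items {\bf conflict}. Let $\mu$ be a symmetric nonnegative function with $\mu(i,i)=0$ such that each option of $i'$ conflicts with at most $\mu(i,i')$ options of $i$. Let $1\le\sigma\le k$, and suppose that every item $i$ has at least $\sigma+\sum_{i'}\mu(i,i')$ options.

Consider also a family of weight functions on the options, each with integer values in $[0,\theta]$ and total at most $3\sigma\theta$. Suppose that at most $k^2$ of them are nonzero on any one option. Then one option can be chosen for every item, with no conflicts, so that each weight function has total $o(k)$ on the chosen options.
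\end{lem}

\begin{proof}
Rounding down, we may assume that $\mu$ is integral. Then each item has conflicts with at most $k$ others. Put $r=\lceil\ln^2k\rceil$, and write $\mu(i,U)=\sum_{i'\in U}\mu(i,i')$.

We work in rounds. Let $I$ be the set of undecided items, and put $a_i=\sigma+\mu(i,I)$. Each $i\in I$ has at least $a_i$ surviving options, that is, options in conflict with no earlier choice. Choose $U\subseteq I$ to maximize
$$\sum_{i\in U}\frac{a_i}{2r}-\sum_{\{i,i'\}\subseteq U}\mu(i,i').$$
Then $\mu(i,U)\le a_i/(2r)$ for $i\in U$, and $\mu(i,U)\ge a_i/(2r)$ for $i\in I\setminus U$.

Every $i\in U$ draws $r$ surviving options independently and uniformly. The draws of the other items conflict with at most $a_i/2$ options of $i$. So the probability that all draws of $i$ are in conflict is at most $2^{-r}$. For any weight function, the total weight of all draws has mean at most $3r\theta$, and by (P1) it is unlikely to exceed $7r\theta$. Each weight function involves at most $3k^2$ items, and each item is involved in at most $k^3$ of them. By (P3), we can therefore decide all items of $U$ while adding at most $7r\theta$ to every weight.

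For $i\in I\setminus U$, the round multiplies $a_i$ by at most $1-1/(2r)$. As $1\le a_i\le k$ throughout, there are $O(r\ln k)$ rounds. Every total weight is thus $O(\theta\ln^5k)=o(k)$.
\end{proof}

The second lemma is of the kind used in~\cite{ACK}.

\begin{lem}\label{lem:matching}
Let $B$ be a bipartite graph with both sides of size $n$, where $k/2\le n\le k$. Suppose that all degrees are at least $0.995n$ on the first side and at least $0.06n$ on the second. If each edge is retained independently with probability $p$, then the retained graph is unlikely to have no perfect matching.
\end{lem}

\begin{proof}
If it has none, then there are sets $A,A'$ in the first and second sides with $|A|+|A'|=n+1$ and no retained edge between them. Put $a=\min\{|A|,|A'|\}\ge 1$. If $|A'|\ge n/100$, then $B$ has at least $|A||A'|/2\ge an/4$ edges between them. Otherwise $|A|>0.99n$, and it has at least $0.05an$. So the probability is at most $\sum_{a\ge1}2n^{2a}e^{-0.05pan}=k^{-\omega(1)}$.
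\end{proof}

\subsection{Partners and bundles}

We now construct an $L$-coloring of $G$. Fix the data of Lemma~\ref{lem:partition} for every dense set. Cores and classes inherit the type of their dense set, and we write $P_0(K)$ when the core must be specified. By (a) and (b), each dense set has at most $D$ classes, and $|P_0(K)\setminus L(y)|\le2D$ for $y\in K$.

Let $G^-$ be obtained from $G$ by deleting all spare vertices and, in each dense set, all edges with both ends in that set and at least one end in its core. We maintain a partial $L$-coloring of $G^-$. For a core vertex $y$, the pair $(y,\beta)$ is {\bf blocked} if a neighbor of $y$ in $G^-$ has color $\beta$.

A class $C$ {\bf leans} on the core $K'$ of another dense set if the type of $C$ is at most that of $K'$, and more than $0.9k$ vertices of $K'$ have a neighbor in $C$. By Lemma~\ref{lem:partition}, such a class is large and leans on only one core, and $K'$ is not of type $3$. Counting edges shows that at most $2D$ classes lean on $K'$, and at most $2J$ do if $K'$ has type $2$. At least $|K'|-b(C)$ vertices of $K'$ have no neighbor in $C$. This number is at least $\lambda D-D>2D$ if $C$ has type $1$. If $C$ has type $2$, then so does $K'$, and the number is at least $\kappa/3-5J>2J$. Hence we can give every leaning class $C$ a {\bf partner} in $K'$ with no neighbor in $C$, so that all partners are distinct.

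Next, fix a core $K$. Put $m=k-|P_0|\le D$, and let $n\ge k-3D$ be the number of its vertices that are not partners. For each such vertex $y$, select $m$ pairs $(y,\beta)$ with $\beta\in L(y)\setminus P_0$. We divide these $mn$ pairs into groups, keeping pairs of the same color together. A color occurring at least $n/2$ times forms its own group. The other colors are merged greedily into groups of between $n/2$ and $n$ pairs, leaving fewer than $n/2$ pairs unused. This gives at least $m$ groups. Keep $m$ of them, and call them the {\bf bundles} of $K$.

A {\bf target} of $K$ is either a bundle or a set $K\times\{\beta\}$ with $\beta\in P_0$. Each target has at most $k$ pairs, and different targets of $K$ involve disjoint sets of colors.

In the random experiments below, each vertex carries at most $k$ trials. There are $O(k)$ bad events for each vertex and each core, and they depend only on trials within distance two of it. So the dependency conditions of (P3) always hold.

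\subsection{Coloring the sparse vertices}

Let $V_0$ be the set of vertices that lie in no dense set and have at most $\theta$ neighbors in every core. Let $V_1$ be the set of all other vertices outside the dense sets. The creation of savings in the next proof is standard; compare~\cite{MRbook,EPS}.

\begin{lem}\label{lem:sparse}
There is an $L$-coloring of $G[V_0]$ that blocks $o(k)$ pairs of every target.
\end{lem}

\begin{proof}
For a target $T$ and $v\in V_0$, put $w_T(v,\beta)=|\{y\in N(v):(y,\beta)\in T\}|$. These weights are at most $\theta$, and their total is at most $kD$. It suffices to make the total weight of the chosen colors $o(k)$.

Independently, each $v\in V_0$ is declared {\bf late} with probability $\lambda^{-3}$, and otherwise picks a uniformly random color of $L(v)$. It keeps this color if no neighbor picks the same one. We claim that each of the following statements is unlikely to fail, for any $v\in V_0$ and any target $T$.
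\begin{enumerate}
\item[(i)] At least $k/(2\lambda^3)$ neighbors of $v$ are late or outside $V_0$.
\item[(ii)] The picked colors have total $w_T$-weight $o(k)$.
\item[(iii)] The sum of $w_T(u,\beta)$ over all late $u$ and all $\beta$ is at most $3\kappa\theta$.
\item[(iv)] The vertex $v$ has at least $\zeta/2$ neighbors outside $V_0$, or has saving at least $2\kappa$.
\end{enumerate}
Statement (i) is a binomial estimate, as $v$ has degree at least $k$. In (ii) the mean is at most $D$ and each vertex contributes at most $\theta$. In (iii) the mean is at most $kD/\lambda^3=\kappa\theta$ and each vertex contributes at most $k$. So both follow from (P1).

For (iv), assume that $v$ has fewer than $\zeta/2$ neighbors outside $V_0$. By Lemma~\ref{lem:dense}, $N(v)\cap V_0$ has at least $\zeta k/3$ nonadjacent pairs. Let $Y_1$ count the colors that are picked by at least two neighbors of $v$, or are outside $L(v)$ and picked by at least one. Let $Y_2$ count those among them that some neighbor of $v$ picks but does not keep. The saving of $v$ is at least $Y=Y_1-Y_2$. Both $Y_1$ and $Y_2$ satisfy the hypotheses of (P2). Since $\sqrt k\ln k$ and $\kappa$ are $o(\zeta)$, it is enough to show that $\mathbb EY=\Omega(\zeta)$.

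A given color is avoided by any given set of at most $3\Delta$ vertices with probability at least $e^{-4}$. Let $A$ be the set of $u\in N(v)\cap V_0$ with $|L(u)\setminus L(v)|\ge k/4$. If $|A|\ge\zeta/10$, consider the events that some given $u\in A$ picks a given $\alpha\in L(u)\setminus L(v)$, while no other vertex of $N(u)\cup N(v)$ picks $\alpha$. There are $\Omega(\zeta k)$ of them, each of probability $\Omega(1/k)$. If $|A|<\zeta/10$, then at least $\zeta k/5$ nonadjacent pairs $u,u'$ in $N(v)\cap V_0$ avoid $A$, and each has at least $k/2$ common colors. Consider the events that such $u,u'$ both pick a given common color $\alpha$, while no other vertex of $N(u)\cup N(u')\cup N(v)$ does. There are $\Omega(\zeta k^2)$ of them, each of probability $\Omega(1/k^2)$. In either case, events that occur together contribute different colors to $Y$. Hence $\mathbb EY=\Omega(\zeta)$.

By (P3), fix an outcome satisfying (i)--(iv) everywhere. We apply Lemma~\ref{lem:select} twice, with vertices as items, available colors as options, $\mu$ given by adjacency, and weights $w_T$. First color the uncolored vertices of $V_0$ that are not late. By (i) and~\eqref{eq:available} we can take $\sigma=\lambda D$, for which $\sigma\theta=kD$. Then color the late vertices. By (iv) and~\eqref{eq:available} we can take $\sigma=\kappa$, and (iii) bounds the total weights.
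\end{proof}

\subsection{Choosing the palettes}

\begin{lem}\label{lem:reserve}
The coloring can be extended by choosing one pair $(y,\beta)$ from every bundle and giving $y$ the color $\beta$, so that the chosen vertices are distinct and only $o(k)$ further pairs of each target are blocked.
\end{lem}

\begin{proof}
Two pairs from different bundles {\bf clash} if they have the same vertex, or have the same color and adjacent vertices. Each pair clashes with at most $2D$ others. Sample every pair of every bundle independently with probability $p$.

Fix a bundle and expose the samples of all other bundles. The number of clashes between its pairs and these samples has mean at most $2pkD=2\lambda D$, and each sample contributes at most $2D$. By (P1), except in an unlikely event, this number is $O(\lambda D)=o(k)$. Then at least $k/4$ pairs of the bundle are unblocked and clash with no sample. It is unlikely that none of them is sampled. Similarly, it is unlikely that all the samples together would block more than $3\lambda D$ pairs of a given target. Apply (P3), and choose in each bundle an unblocked sampled pair that clashes with no sample.
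\end{proof}

Call the chosen vertices and colors {\bf reserved}. The {\bf palette} $P=P(K)$ of a core consists of $P_0$ and its $m$ reserved colors. Thus $|P|=k$. Let $K^*$ be the set of vertices of $K$ that are neither partners nor reserved, so that $|K\setminus K^*|\le3D$. For each vertex $v$ in a class of the same dense set, fix a bijection $\pi_v:P\to L(v)$ that fixes every color of $P\cap L(v)$. Then
\begin{equation}\label{eq:pi}
\pi_v(\alpha)=\alpha\quad\text{or}\quad\pi_v(\alpha)\notin P\qquad\text{for every }\alpha\in P.
\end{equation}

\subsection{Coloring the classes}

The remaining work is done in the following order. First we color $V_1$. Then, for $\tau=1,2,3$ in turn, we color all large classes of type $\tau$, color all small classes of type $\tau$, and {\bf finish} all cores of type $\tau$. Finishing is described in the next subsection. Each of the other seven steps is one application of Lemma~\ref{lem:select}, as follows.

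The items are the vertices of $V_1$ and the classes. The {\bf scope} of $v\in V_1$ is $\{v\}$, and its options are the colors of $L(v)$. The scope of a class $C$ consists of $C$ and its partner, if it has one. The options of $C$ are the colors $\alpha$ in the palette of its dense set. This option gives $C$ the {\bf label} $\alpha$ and gives each $v\in C$ the color $\pi_v(\alpha)$.

Suppose that $C$ has a partner $y\in K'$. If, under an option, there is a color $\beta\in P_0(K')$ such that more than $0.9k$ vertices of $K'$ have a neighbor of color $\beta$ in $C$, then the option also gives $y$ the color $\beta$. Since $C$ sends fewer than $k$ edges to $K'$, each option has at most one such $\beta$, and each $\beta$ arises from at most one option. Discard the at most $2D$ options for which $\beta\notin L(y)$. Note that the scopes are disjoint, and that no two options of an item give a vertex the same color.

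For an item $i$ and an unfinished core $K$, let $w_K(i)$ be the number of edges of $G^-$ between the scope of $i$ and $K^*$. Then $\sum_iw_K(i)\le kD$. For $\beta\in P_0(K)$, the {\bf $(K,\beta)$-weight} of an option of $i$ is the number of these edges whose end in the scope receives $\beta$. The option is {\bf $(K,\beta)$-heavy} if this weight exceeds $\theta$. We impose three rules.
\begin{enumerate}
\item[(R1)] The coloring of $G^-$ remains proper.
\item[(R2)] Classes of the same dense set receive different labels.
\item[(R3)] While $K$ is unfinished, at most one $(K,\beta)$-heavy option is chosen in total, for each $\beta\in P_0(K)$.
\end{enumerate}

\begin{lem}\label{lem:classes}
Each of the seven steps can be carried out subject to {\rm (R1)--(R3)}. Moreover, for every unfinished core $K$ and $\beta\in P_0(K)$, the chosen options that are not $(K,\beta)$-heavy have total $(K,\beta)$-weight $o(k)$.
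\end{lem}

\begin{proof}
An option of $i'$ is $(K,\beta)$-heavy for at most $w_K(i')/\theta$ colors $\beta$. For a fixed $\beta$, at most $w_K(i)/\theta$ options of $i$ are $(K,\beta)$-heavy. So the conflicts arising from the rules are bounded, for $i\ne i'$, by the symmetric function
$$\mu(i,i')=e(i,i')+\delta(i,i')+\theta^{-2}\sum_{K\text{ unfinished}}w_K(i)w_K(i').$$
Here $e(i,i')$ counts the edges of $G^-$ between the two scopes, and $\delta(i,i')$ is $1$ for two classes of the same dense set and $0$ otherwise.

Delete the options excluded by earlier steps. Define the {\bf slack} of an item $i$ as its remaining number of options minus the sum of $\mu(i,i')$ over the items of the current step. We bound the amount by which the slack falls short of $k$.

Rule (R1) costs at most one for each edge of $G^-$ from the scope to a vertex that is already colored or lies in another scope of the current step. Rule (R2) costs at most one for each other class of the same dense set treated in this step or earlier. Rule (R3), for earlier and current items together, costs at most $(kD/\theta^2)\sum_Kw_K(i)$, and $kD/\theta^2=o(1)$. If $K$ is unfinished, the vertices of $K^*$ are uncolored and lie in no scope. Thus every edge leaving the scope costs at most one, and an edge of $G^-$ to such a set $K^*$ costs only $o(1)$. This gives the following bounds.
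\begin{itemize}
\item A vertex of $V_1$ has at least $\theta-3D$ neighbors in some $K^*$. Its slack is at least $(1-o(1))(\theta-3D)-\kappa\ge\sigma_1$.
\item A small class has slack at least $0.4k-D$.
\item A large class $C$ of type $\tau$ without a partner has slack at least $k-b(C)\ge\sigma_\tau$, since the small classes of its dense set are treated later.
\item If $C$ has a partner in $K'$, then the discarded options and the edges at the partner cost at most $3D$ more. However, $K'$ is unfinished, and at least $0.9k-3D$ of the edges counted by $b(C)$ end in $(K')^*$. So the slack is again at least $\sigma_\tau$.
\end{itemize}

Take $\sigma=\sigma_\tau$, with $\tau=1$ for the step that colors $V_1$. As weight functions use the $(K,\beta)$-weights for unfinished $K$, replaced by zero on $(K,\beta)$-heavy options. The total of each is at most the number of edges of $G^-$ incident with $K$. For $\tau=1$ this is at most $kD=\sigma_1\theta$. For $\tau=2$ all unfinished cores have type $2$ or $3$, so it is at most $kJ\le3\sigma_2\theta$. For $\tau=3$ it is zero. Each scope is incident with at most $k^2$ edges. Hence Lemma~\ref{lem:select} applies.
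\end{proof}

\subsection{Finishing the cores}

\begin{lem}\label{lem:finish}
After the classes of type $\tau$ have been colored, all cores of type $\tau$ can be colored, possibly changing colors already on them, so that {\rm (R1)} holds and each core uses distinct colors of its palette, none of which is a label in its dense set. Only $o(k)$ further pairs of each target of an unfinished core are blocked.
\end{lem}

\begin{proof}
We may assume that the lemma has been applied to the smaller types. Let $K$ be a core of type $\tau$, and let $\Lambda\subseteq P$ be the set of labels in its dense set. The colors now on $K$ are its reserved colors and the colors of some partners. The latter lie in $P_0$ and are distinct by (R3). So the colors on $K$ are distinct members of $P$.

In every core of type $\tau$, uncolor the vertices whose colors are labels in its dense set. Let $A$ be the set of uncolored vertices of $K$, and put $n=|A|\ge k-4D$. Since $|K|+|\Lambda|\le k$, we can choose a set $A'$ of $n$ colors of $P$ that are neither in $\Lambda$ nor on $K$. Each reserved color is in $\Lambda$ or still on $K$, so $A'\subseteq P_0$. Let $B_K$ be the bipartite graph joining $y\in A$ to $\beta\in A'$ when $\beta\in L(y)$ and $(y,\beta)$ is not blocked. Every $y\in A$ has degree at least $n-3D$ in $B_K$.

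We claim that every $\beta\in A'$ has degree at least $0.07k$. It lies in the lists of at least $0.98k-3D$ vertices of $K^*\subseteq A$. There have been boundedly many earlier steps. By Lemmas~\ref{lem:sparse}--\ref{lem:classes} and the earlier applications of this lemma, they blocked $o(k)$ pairs of $K^*\times\{\beta\}$, apart from those blocked by at most one $(K,\beta)$-heavy option.

If that option belongs to a vertex of $V_1$, it blocks at most $0.76k$ pairs, by Lemma~\ref{lem:dense}. Suppose that it belongs to a class $C$. If the vertices of $C$ blocked more than $0.9k$ pairs of $K\times\{\beta\}$, then $C$ would lean on $K$, and its partner would have received $\beta$. This is impossible, as $\beta\in A'$. A partner blocks at most $D$ pairs. So the option blocks at most $0.9k+D$ pairs, and the claim follows.

Now sample each edge of each graph $B_K$ independently with probability $p$. For a vertex $y$ of any core, call $(y,\beta)$ {\bf spoiled} if $(y',\beta)$ is sampled for some neighbor $y'$ of $y$ in $G^-$. The number of spoiled pairs at a given vertex, or in a given target, is bounded by a sum of independent variables in $[0,D]$ with mean at most $pkD=\lambda D$. By (P1), it is unlikely to exceed $3\lambda D=o(k)$.

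The spoiled edges of $B_K$ are determined by the samples of the other cores. Expose those first. Except in an unlikely event, the unspoiled edges of $B_K$ form a graph satisfying the hypotheses of Lemma~\ref{lem:matching}. It is then unlikely that the sampled unspoiled edges contain no perfect matching. By (P3), there is an outcome in which all cores of type $\tau$ have such matchings and every target has at most $3\lambda D$ spoiled pairs. Color the cores according to these matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
The procedure gives an $L$-coloring of $G^-$. Within a dense set, the core has distinct colors from $P\setminus\Lambda$. By~\eqref{eq:pi}, the vertices of its classes have colors in $\Lambda$ or outside $P$. So the coloring is proper in $G$, and only the spare vertices remain.

Since $|P\setminus P_0|\le D$, a spare vertex has more than $D$ colors outside the palette of its dense set. None of these appears on its core, and it has at most $D$ other neighbors. We can therefore color the spare vertices greedily. This gives an $L$-coloring of $G$, contradicting the choice of $G$.
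\end{proof}

Corollary~\ref{cor:f} leaves two possible values of $f(k)$ when $a^2<k\le a(a+1)$. At the undecided degree $k+a-1$, closed neighborhoods no longer determine $k$-colorability, but the construction of Theorem~\ref{thm:chain} is not yet available. We expect the larger value to be correct.

\begin{conj}
For all sufficiently large $k$, we have $f(k)=k-1+\lfloor\sqrt{k-1}\rfloor$.
\end{conj}

To justify the first half of the preceding remark, and the sharpness claimed after Theorem~\ref{thm:main}, we add one example of the kind used in Section~\ref{sec:examples}; compare~\cite{MR}. Let $2\le k\le\Delta$ and $t=\Delta-k+1$, and suppose that $t(t+1)\ge k$. Join a clique of order $k-1$ completely to an independent set $C$ of order $t+1$. Add a clique of order $k$ and join each of its vertices to one vertex of $C$, with at most $\min\{t,k-1\}$ such edges at any vertex of $C$. This graph has maximum degree at most $\Delta$ and satisfies $\chi_N=k$. It is not $k$-colorable, because $C$ would be monochromatic.

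Our proof of Theorem~\ref{thm:gap} needs $d$ to be smaller than $h$ by a power of $\ln h$, while Theorem~\ref{thm:lowergap} does not. This suggests a last question.

\begin{prob}
Is there a constant $c$ such that every graph with at least one edge satisfies
$$\chi_\ell(G)\le\chi(G)+c\,\frac{(\Delta(G)+1-\chi(G))^2}{\Delta(G)}\,?$$
\end{prob}

\end{document}
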